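\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\F{\mathcal{F}}
\def\Sm{\mathcal{S}}
\def\Cl{\mathcal{C}}
\def\bd{\partial}
\def\bsum{\mathbin{\natural}}

\title{Finite type invariants of cork twists are constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that any $2^n$ homeomorphic closed simply connected smooth $4$-manifolds, indexed in any way by the subsets of $\{1,\dots,n\}$, arise from one of them by twisting the corresponding subsets of $n$ disjoint copies of a single cork. It follows that the Goussarov--Habiro definition of a finite type invariant, carried over to smooth structures on a simply connected $4$-manifold, yields only constants, in every degree and for all coefficients. We also treat Ohtsuki's definition, with links of tori all of whose surgeries stay in the class under study. For homology $4$-spheres every invariant of finite type then has degree zero, and for homotopy $4$-spheres no such invariant detects surgery on a torus whose group is cyclic. We do not settle the variant proposed by Wang, which admits fewer links.
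\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two subjects built on cutting and pasting: finite type invariants, and exotic smooth structures in dimension four. Any two homology $3$-spheres differ by regluing a handlebody. An invariant has finite type if its alternating sum over the subsets of sufficiently many disjoint modifications of this kind always vanishes. There are many such invariants, beginning with Casson's \cite{Ohtsuki, Goussarov, Habiro}. Likewise, any two homeomorphic closed simply connected $4$-manifolds differ by regluing a contractible submanifold, called a cork \cite{CFHS, Matveyev}. Is there a theory of finite type invariants for smooth structures? Wang \cite{Wang} recently raised this question for homotopy $4$-spheres, after the announcements that exotic ones exist.

In dimension three there are two standard definitions, and each has a direct counterpart in dimension four. The first, due to Goussarov and Habiro, replaces disjoint submanifolds by others with the same algebraic topology. We settle the question for this definition. Our main result, Theorem~\ref{CorkCubes}, is that disjoint cork twists satisfy no relations at all: every assignment of homeomorphic simply connected manifolds to the vertices of an $n$-cube is realized by $n$ disjoint copies of one cork. In particular any change of smooth structure is made by $n$ disjoint twists, no proper subset of which changes the diffeomorphism type. So all finite type invariants in this sense are constant (Theorem~\ref{Constant}). This holds in every simply connected homeomorphism type, including that of $S^4$, and including those such as the K3 surface where gauge theory detects infinitely many smooth structures \cite{FS}.

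The second definition, Ohtsuki's, uses the links all of whose $1/q$ surgeries are again homology spheres. Its counterpart uses links of tori. We show in Theorem~\ref{Tori} that for homology $4$-spheres every invariant of finite type in this sense has degree zero. For homotopy $4$-spheres we show that no such invariant changes under surgery on a torus whose complement has cyclic fundamental group.

Two earlier papers are close to ours. The first is that of Melvin and Schwartz \cite{MS}, who realize any finite list of smooth structures by the powers of one cork twist. They work with disjoint corks, the relative cork theorem, and copies of a cork placed in a ball, and we use all three. The last device goes back to Matveyev \cite{Matveyev}, and also underlies the equivariant corks of \cite{AKMR}. What finite type theory needs in addition is control over simultaneous twists. We prescribe all $2^n$ of them with only $n$ corks.

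The second is the paper of Freedman, Kitaev, Nayak, Slingerland, Walker and Wang \cite{FKNSWW}, who use the doubles of corks to show that unitary topological field theories cannot distinguish these smooth structures. Our conclusion is similar in kind and rests on the same doubles. The mechanism is different, since we assume neither positivity nor a gluing law. We arrange that the first $n-1$ twists change the \emph{position} of the last cork, and thereby select what its twist will do.

We should say plainly what is left open. Wang's own definition uses only those links of tori whose surgery curves are null-homotopic in the complement of the link. His invariants are thus subject to fewer conditions than ours, and we do not decide whether a nonconstant one exists. Our results show that his restriction cannot be dropped; see Section~\ref{Wang}.

\bigskip

Section~\ref{Background} fixes terminology and states the cork theorem in the form we use. In Section~\ref{Operations} we build one contractible manifold which performs any of finitely many prescribed changes, according to how it is embedded. Section~\ref{Cubes} proves the main result by induction on $n$, and Section~\ref{FiniteType} draws the consequences for finite type invariants. Section~\ref{TorusSection}, on torus surgery, is independent of the others.

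\tableofcontents

\section{Fillings and corks}\label{Background}

Manifolds are smooth, compact and oriented. Diffeomorphisms, homeomorphisms and codimension zero embeddings preserve orientation. Homology has integer coefficients, and $[n]=\{1,\dots,n\}$.

\subsection{Fillings}

Our induction passes through manifolds with boundary even when it starts from a closed one.

\begin{definition}
Let $Y$ be a homology $3$-sphere. A \emph{filling} of $Y$ is a simply connected $4$-manifold $W$ with an identification $\bd W=Y$. For two fillings of $Y$, write $W\cong W'$ if there is a diffeomorphism between them which is the identity on $Y$, and $W\approx W'$ if there is such a homeomorphism.
\end{definition}

Removing an open ball turns a closed simply connected $4$-manifold into a filling of $S^3$. Every statement below about fillings therefore contains the corresponding statement about closed manifolds.

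\begin{theorem}[Freedman \cite{Freedman}, Boyer \cite{Boyer}]\label{Homeo}
Two fillings of the same homology sphere satisfy $W\approx W'$ if and only if their intersection forms are isomorphic.
\end{theorem}

The Kirby--Siebenmann invariant does not appear because our fillings are smooth.

\subsection{Corks and pairs}

A \emph{cork} is a contractible $4$-manifold $C$ with an involution $\tau$ of its boundary. To \emph{twist} a copy of $C$ in the interior of $W$ is to remove it and glue it back by $\tau$. We do not include in the definition that $\tau$ fails to extend smoothly over $C$. That is automatic once some twist changes a diffeomorphism type.

It is easier to argue with the following less symmetric notion, and to return to corks at the end.

\begin{definition}
A \emph{pair} $\A=(A,A')$ consists of two contractible fillings of the same homology sphere. It is \emph{spherical} if the closed manifolds $-A\cup A$ and $-A\cup A'$, glued by the identity of the boundary, are both diffeomorphic to $S^4$.

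An \emph{embedding} of $\A$ in a filling $W$ is an embedding of $A$ in the interior of $W$. We write $W[\A]$ for the result of replacing $A$ by $A'$.

A family of disjointly embedded pairs $\A_1,\dots,\A_n$ is \emph{simple} if the complement of $A_1\cup\dots\cup A_n$ is simply connected. For $S\subseteq[n]$ we write $W[S]$ for the result of replacing $A_i$ by $A_i'$ for all $i\in S$. We use the same terms for corks.
\end{definition}

By Theorem~\ref{Homeo} we have $A\approx A'$ for every pair, so $W[S]\approx W$.

\subsection{The cork theorem}

\begin{theorem}[\cite{CFHS, Matveyev, Kirby, MS}]\label{CorkTheorem}
If $W\approx W'$ are fillings of a homology sphere, then there is a spherical pair $\A$ and an embedding of $\A$ in $W$, with simply connected complement, such that $W[\A]\cong W'$.
\end{theorem}

The closed case is due to Curtis, Freedman, Hsiang and Stong, and to Matveyev. They show that an h-cobordism between the two manifolds is a product outside a contractible sub-cobordism from $A$ to $A'$. By the addenda in Kirby's account \cite{Kirby}, one can arrange that the complement is simply connected, and that the sub-cobordism and $A\times[0,1]$ are both $5$-balls. The boundaries of these balls are $-A\cup A'$ and $-A\cup A$. The version with homology sphere boundary is the relative cork theorem of \cite{MS}.

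\section{Operations on pairs}\label{Operations}

\subsection{Boundary sums}

Given pairs $\A$ and $\B$, choose a $3$-ball in $\bd A=\bd A'$ and one in $\bd B=\bd B'$. Using these balls for both boundary connected sums, put
\[
\A\bsum\B=(A\bsum B,\ A'\bsum B').
\]

\begin{lemma}\label{Sum}
If $\A$ and $\B$ are spherical, so is $\A\bsum\B$. Any two members $\A$, $\B$ of a simple family can be traded for one embedding of $\A\bsum\B$, so that the family stays simple and replacing $\A\bsum\B$ is the same as replacing both $\A$ and $\B$.
\end{lemma}

\begin{proof}
We have $-(A\bsum B)\cup(A'\bsum B')=(-A\cup A')\#(-B\cup B')$, and the same formula without primes. This gives the first claim.

For the second, join the centers of the two chosen balls by an arc in the complement of the family. Thicken it to a $1$-handle attached along those balls. The union of $A$, $B$ and the handle is a copy of $A\bsum B$, and the replacement leaves the handle as it is. Removing an arc from a $4$-manifold does not change the fundamental group, so the new family is simple.
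\end{proof}

\subsection{Inert embeddings}

The next observation is Matveyev's.

\begin{lemma}\label{Inert}
Let $\A=(A,A')$ be spherical and let $D$ be a $4$-ball. Then $\A$ has an embedding in $D$, with simply connected complement, such that $D[\A]\cong D$. The same holds for the reversed pair $(A',A)$.
\end{lemma}

\begin{proof}
Let $U$ be $-A$ with an open ball removed from its interior. It is simply connected. Both $U\cup A$ and $U\cup A'$ are complements of an open ball in $S^4$, so both are $4$-balls. Every diffeomorphism of $S^3$ extends over the ball \cite{Cerf}, so $U\cup A\cong U\cup A'$. Identify $D$ with the first of these for the first claim, and with the second for the second.
\end{proof}

We call such an embedding \emph{inert}. Suppose an inert embedding is added to a simple family, in a ball disjoint from the other members. By van Kampen's theorem the family stays simple. Replacing the new member has no effect on the diffeomorphism type, whichever other members are replaced.

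\subsection{One pair for several changes}

\begin{proposition}\label{OnePair}
Let $W_j\approx W_j'$ be fillings, for $j$ in a finite nonempty set $J$. There is a single spherical pair $\A$ which has, for each $j$, an embedding in $W_j$ with simply connected complement such that $W_j[\A]\cong W_j'$.
\end{proposition}

\begin{proof}
For each $j$, Theorem~\ref{CorkTheorem} gives a spherical pair $\B_j$ in $W_j$ with $W_j[\B_j]\cong W_j'$. Let $\A$ be the boundary sum of all the $\B_j$, formed with a fixed order and fixed choices of balls. It is spherical by Lemma~\ref{Sum}.

To embed $\A$ in $W_j$, start with the given embedding of $\B_j$. Add inert embeddings of the $\B_k$ for $k\ne j$, in disjoint balls. Then join the members of this family by Lemma~\ref{Sum}. Replacing $\A$ amounts to replacing every $\B_k$, and only $\B_j$ has any effect.
\end{proof}

\subsection{From pairs to corks}

\begin{proposition}\label{ToCorks}
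Let $\A_1,\dots,\A_n$ be a simple family of spherical pairs in $W$, with $n\ge1$. There is a cork $(C,\tau)$ and a simple family of $n$ copies of it in $W$ which give the same manifolds $W[S]$, up to $\cong$, for all $S\subseteq[n]$.
\end{proposition}

\begin{proof}
Put $(A,A')=\A_1\bsum\cdots\bsum\A_n$. For each $i$, add inert copies of the $\A_k$ with $k\ne i$ and join them to $\A_i$. By Lemmas~\ref{Sum} and~\ref{Inert} we may thus assume that each member of the family is a copy of the spherical pair $(A,A')$. Now join each member to an inert copy of $(A',A)$. Each member becomes a copy of the pair $(A\bsum A',\,A'\bsum A)$, and the $W[S]$ are unchanged.

This pair comes from a cork, as in \cite{Matveyev}. Let $Z=\bd A=\bd A'$. Form both boundary sums by gluing a ball in the first copy of $Z$ to the same ball in the second copy by a reflection. A reflection is its own inverse, so the identity maps of $A$ and $A'$ fit together to a diffeomorphism $A\bsum A'\to A'\bsum A$. On the boundary $Z\#Z$ it is the involution $\tau$ which exchanges the two summands. Hence gluing in $A'\bsum A$ by the identity is the same as gluing in $C=A\bsum A'$ by $\tau$.
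\end{proof}

\section{Cubes of smooth structures}\label{Cubes}

\subsection{Exteriors}

The point of the next lemma is that the homeomorphism type of the exterior of a pair remembers nothing of how the pair is embedded. Different embeddings therefore give different smooth structures on one topological manifold, and the cork theorem applies to those in turn.

Let $Y$ be a homology sphere and $\A=(A,A')$ a pair. Put
\[
P=(Y\times[0,1])\bsum A,\qquad P'=(Y\times[0,1])\bsum A',
\]
where the sums use the same balls in $Y\times\{0\}$ and in $\bd A=\bd A'$. Both are cobordisms from the homology sphere $Y_{\A}=Y\#(-\bd A)$ to $Y$.

\begin{lemma}\label{Exterior}
Let $\A$ be embedded with simply connected complement in a filling $W$ of $Y$. There is a filling $N$ of $Y_{\A}$, with the same intersection form as $W$, such that
\[
W=N\cup_{Y_{\A}}P\qquad\text{and}\qquad W[\A]=N\cup_{Y_{\A}}P'.
\]
\end{lemma}

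\begin{proof}
Choose a collar of $\bd W$ disjoint from $A$. Join it to $A$ by a thickened arc ending on the chosen balls. This embeds $P$ in $W$. Let $N$ be the closure of its complement. The two formulas hold by construction.

The manifold $N$ is obtained from the exterior of $A$ by removing a collar and a neighborhood of an arc, so it is simply connected. Since $H_1(Y_{\A})$, $H_2(Y_{\A})$ and $H_2(P)$ vanish, the Mayer--Vietoris sequence shows that inclusion induces an isomorphism $H_2(N)\to H_2(W)$. This isomorphism preserves intersection numbers.
\end{proof}

\subsection{Realization}

\begin{theorem}\label{CorkCubes}
Let $n\ge1$, and let $\{W_S\}_{S\subseteq[n]}$ be any fillings of a homology sphere $Y$ with $W_S\approx W_\emptyset$ for all $S$. There is a cork $(C,\tau)$ and a simple family of $n$ copies of it in $W=W_\emptyset$ such that
\[
W[S]\cong W_S\qquad\text{for every }S\subseteq[n].
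\]
The same holds for any family of homeomorphic closed simply connected $4$-manifolds.
\end{theorem}

\begin{proof}
By Proposition~\ref{ToCorks} it suffices to find a simple family of $n$ spherical pairs with this property. We do so by induction on $n$, for all homology spheres $Y$ at once. For $n=0$ the empty family works.

Let $n\ge1$. Apply Proposition~\ref{OnePair} to the $2^{n-1}$ relations
\[
W_S\approx W_{S\cup\{n\}},\qquad S\subseteq[n-1].
\]
We obtain one spherical pair $\A$, embedded with simply connected complement in each of these $W_S$, such that $W_S[\A]\cong W_{S\cup\{n\}}$. Lemma~\ref{Exterior} gives fillings $N_S$ of $Y_{\A}$ with
\begin{equation}\label{TwoFaces}
N_S\cup P\cong W_S,\qquad N_S\cup P'\cong W_{S\cup\{n\}}.
\end{equation}
Here $Y_{\A}$, $P$ and $P'$ do not depend on $S$.

The intersection form of $N_S$ is that of $W_S$, and so is isomorphic to that of $N_\emptyset$. By Theorem~\ref{Homeo}, $N_S\approx N_\emptyset$ for all $S\subseteq[n-1]$. The inductive hypothesis, applied to the homology sphere $Y_{\A}$, gives a simple family of spherical pairs $\A_1,\dots,\A_{n-1}$ in $N_\emptyset$ with
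\[
N_\emptyset[S]\cong N_S,\qquad S\subseteq[n-1].
\]
These diffeomorphisms are the identity on $Y_{\A}$, so they extend by the identity over $P$ and over $P'$.

Regard $\A_1,\dots,\A_{n-1}$ as embedded in $W=N_\emptyset\cup P$, and let $\A_n$ be the copy of $\A$ in $P$. The $n$ pairs are disjoint. For $S\subseteq[n-1]$, equation \eqref{TwoFaces} gives
\begin{align*}
W[S]&=N_\emptyset[S]\cup P\ \cong N_S\cup P\ \cong W_S,\\
W[S\cup\{n\}]&=N_\emptyset[S]\cup P'\cong N_S\cup P'\cong W_{S\cup\{n\}}.
\end{align*}
Finally, the complement of all $n$ pairs in $W$ differs from the complement of the first $n-1$ in $N_\emptyset$ only by a collar and a neighborhood of an arc. So it is simply connected, and the induction is complete.

For closed manifolds, remove a ball from each and take $Y=S^3$.
\end{proof}

\begin{remark}
Take $n=2$, with $W_{\{1,2\}}=W'$ and the other three manifolds equal to $W$. Then $\A$ has two embeddings in $W$. Replacing the first does nothing, and replacing the second gives $W'$. We let $\A_2$ be the first embedding. The pair $\A_1$ turns the exterior of the first embedding into the exterior of the second. So replacing $\A_1$ gives $W$ again, but with $\A_2$ in the position where it has an effect.
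\end{remark}

\section{Invariants of finite type are constant}\label{FiniteType}

Let $\Sm$ be the set of diffeomorphism classes in one homeomorphism class of closed simply connected $4$-manifolds, or the set of $\cong$-classes in one $\approx$-class of fillings. Let $I\subset\Z[\Sm]$ be the subgroup of combinations whose coefficients sum to zero.

\begin{definition}
An \emph{$n$-cube} in $W\in\Sm$ consists of disjoint codimension zero submanifolds $Q_1,\dots,Q_n$ of the interior of $W$, together with manifolds $Q_i'$ such that $\bd Q_i'=\bd Q_i$ and $Q_i'$ is homeomorphic to $Q_i$ relative to the boundary. As before, $W[S]$ is the result of replacing $Q_i$ by $Q_i'$ for $i\in S$. Let $\F_n\subseteq\Z[\Sm]$ be spanned by the elements
\[
\sum_{S\subseteq[n]}(-1)^{|S|}\,W[S]
\]
for all $n$-cubes, and let $\F_n^{c}\subseteq\F_n$ be spanned by those in which every replacement is a cork twist.

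A function from $\Sm$ to an abelian group has \emph{type at most $d$} if its linear extension vanishes on $\F_{d+1}$, and has \emph{type at most $d$ for corks} if it vanishes on $\F^c_{d+1}$.
\end{definition}

The second condition is the weaker one, so the following theorem also covers any class of replacements lying between the two.

\begin{theorem}\label{Constant}
For every $n\ge1$ we have $\F^c_n=\F_n=I$. Hence every invariant on $\Sm$ which has finite type for corks, with values in any abelian group, is constant.
\end{theorem}

\begin{proof}
Clearly $\F_n^c\subseteq\F_n\subseteq I$. Given $W,W'\in\Sm$, apply Theorem~\ref{CorkCubes} with $W_{[n]}=W'$ and with $W_S=W$ for every other $S$. The alternating sum of the resulting cube is $(-1)^n(W'-W)$. Such differences span $I$.
\end{proof}

Nothing is gained by changing the signs in the definition.

\begin{corollary}
Let $v$ be a function from $\Sm$ to a field, and let $c_S$, for $S\subseteq[n]$, be scalars which are not all zero. If $\sum_S c_S\,v(W[S])=0$ for all $W\in\Sm$ and all families of $n$ disjoint corks in $W$, then $v$ is constant.
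\end{corollary}

\begin{proof}
Choose $S_0$ with $c_{S_0}\ne0$. By Theorem~\ref{CorkCubes} we may let $W[S_0]$ range over $\Sm$ while the diffeomorphism types at all other vertices stay fixed. So $c_{S_0}v$ is constant.
\end{proof}

\begin{remark}
The argument has no analogue in dimension three because Lemma~\ref{Exterior} has none. There the pieces being replaced are handlebodies, which carry homology. Their exteriors record linking numbers, and these are unchanged by further modifications.
\end{remark}

\section{Torus surgery and Ohtsuki's definition}\label{TorusSection}

In this section $\Cl$ denotes either the class of homology $4$-spheres or the class of homotopy $4$-spheres, up to diffeomorphism.

\subsection{Admissible links}

An embedded torus $T$ in $\Sigma\in\Cl$ has a trivial normal bundle $\nu T$. Let $\mu\in H_1(\bd\nu T)$ be its meridian. A \emph{direction} is a class $\delta\in H_1(\bd\nu T)$ which projects to a primitive class in $H_1(T)$. Surgery of multiplicity $q$ removes $\nu T$ and glues in $T^2\times D^2$ so that $\mu+q\delta$ bounds a disk. The result depends only on the class $\mu+q\delta$, and has the same Euler characteristic as $\Sigma$.

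\begin{definition}
A link of $n$ disjoint tori with directions in $\Sigma\in\Cl$ is \emph{admissible} if surgery with any multiplicities $(q_1,\dots,q_n)\in\Z^n$ gives a member of $\Cl$. Let $\Sigma_S$ be the result of surgery of multiplicity one on the components in $S$. A function $v$ from $\Cl$ to an abelian group has \emph{degree at most $d$} if
\[
\sum_S(-1)^{|S|}\,v(\Sigma_S)=0
\]
for every admissible link of $d+1$ components in every $\Sigma\in\Cl$.
\end{definition}

For classical links and $1/q$ surgeries, the same condition singles out exactly the algebraically split links, so this is Ohtsuki's definition. In an admissible link each direction is null-homologous in the complement of its own torus. Indeed $H_1(\Sigma\setminus T)$ is infinite cyclic, generated by $\mu$, and if $\delta=k\mu$ in this group then surgery on $T$ alone has first homology $\Z/(1+qk)$.

\subsection{Surgeries in a collar}

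Fix a torus $T\subset\Sigma$ with exterior $E$. Let $\alpha,\beta$ be a basis for the kernel of $H_1(\bd E)\to H_1(E)$. Write $\bd E=T^3$ as a product of circles representing $\alpha$, $\beta$ and $\mu$. Consider the affine plane
\[
\Pi=\mu+\Z\alpha+\Z\beta\subset H_1(T^3).
\]
For $x\in\Pi$ let $\Sigma(x)$ be the union of $E$ and $T^2\times D^2$ in which $x$ bounds a disk. Thus $\Sigma(\mu)=\Sigma$, and every admissible surgery on $T$ is some $\Sigma(x)$.

Each $x\in\Pi$ generates $H_1(E)$. So $\Sigma(x)$ has trivial first homology and Euler characteristic two, and is a homology sphere. If $\pi_1(E)\cong\Z$ then it is simply connected, and is a homotopy sphere.

Define four automorphisms of $H_1(T^3)$ by
\[
t_\alpha\colon\mu\mapsto\mu+\alpha,\qquad t_\beta\colon\mu\mapsto\mu+\beta,\qquad
e_\alpha\colon\beta\mapsto\beta+\alpha,\qquad e_\beta\colon\alpha\mapsto\alpha+\beta,
\]
each fixing the two basis elements not shown. The group $\Gamma$ they generate preserves $\Pi$.

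\begin{lemma}\label{Collar}
Let $x\in\Pi$ and let $s_1,\dots,s_n\in\{t_\alpha,t_\beta,e_\alpha,e_\beta\}$. There is a link of $n$ tori with directions in $\Sigma(x)$ on which surgery with multiplicities $(q_1,\dots,q_n)$ gives
\[
\Sigma(s_n^{q_n}\cdots s_1^{q_1}x).
\]
\end{lemma}

\begin{proof}
We use the standard description of a torus surgery as a twist; see \cite{Gompf}. Let $R$ be a torus in an oriented $3$-manifold $M$, and let $\delta\in H_1(R)$ be primitive. Give $R\times\{r\}\subset M\times[0,1]$ the direction obtained by pushing $\delta$ along the interval. Surgery of multiplicity $q$ is then the same as cutting $M\times[0,1]$ along a level and regluing by the $q$th power of a Dehn twist along $R$ parallel to $\delta$. Near $R$ this is the product with a circle of Lickorish's description of $1/q$ surgery on a curve in a surface. The twist acts on $H_1(M)$ by $y\mapsto y\pm(y\cdot R)\,\delta$, and either sign can be had by replacing $\delta$ with $-\delta$.

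Take $M=T^3$. The torus $\alpha\times\beta$ with direction $\pm\alpha$ or $\pm\beta$ gives $t_\alpha$ or $t_\beta$. The torus $\alpha\times\mu$ with direction $\pm\alpha$ gives $e_\alpha$. The torus $\beta\times\mu$ with direction $\pm\beta$ gives $e_\beta$.

Choose a collar $T^3\times[0,1]\subset E$ with $T^3\times\{0\}=\bd E$. Place the torus for $s_i$ at level $r_i$, where $0<r_1<\dots<r_n<1$. After surgery the collar is still a product, in which a class $y$ at level $0$ is homologous to $s_n^{q_n}\cdots s_1^{q_1}y$ at level $1$. Its union with the attached $T^2\times D^2$ is therefore again $T^2\times D^2$, and the class at level $1$ which bounds a disk is $s_n^{q_n}\cdots s_1^{q_1}x$.
\end{proof}

\subsection{Vanishing}

\begin{theorem}\label{Tori}
Let $v$ be an invariant of finite degree with values in any abelian group.
\begin{enumerate}
\item If $\Cl$ is the class of homology $4$-spheres, then $v$ has degree zero.
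\item If $\Cl$ is the class of homotopy $4$-spheres, then $v$ is unchanged by every admissible surgery on a torus whose complement has cyclic fundamental group.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $v$ has degree at most $n-1$. Let $T\subset\Sigma$ be any torus in case (1), and a torus with cyclic group in case (2). In both cases every $\Sigma(x)$ lies in $\Cl$, so the links of Lemma~\ref{Collar} are admissible. Put $f(x)=v(\Sigma(x))$, and extend $f$ linearly to the permutation module $\Z[\Pi]$ of $\Gamma$. We must show that $f$ is constant on $\Pi$.

By Lemma~\ref{Collar} and the definition of degree,
\begin{equation}\label{Differences}
f\bigl((s_n-1)\cdots(s_1-1)\cdot x\bigr)=0
\end{equation}
for all $x\in\Pi$ and all generators $s_1,\dots,s_n$, where the product is taken in the group ring $\Z[\Gamma]$.

Let $J\subset\Z[\Gamma]$ be the augmentation ideal. The identities
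\[
gh-1=(g-1)h+(h-1),\qquad s^{-1}-1=-(s-1)s^{-1}
\]
show that $J$ is generated as a right ideal by the four elements $s-1$. So $JL=\sum_s(s-1)L$ for every $\Gamma$-module $L$. By induction, the elements appearing in \eqref{Differences} span $J^n\,\Z[\Pi]$, and hence $f$ vanishes on this submodule.

Now $e_\alpha t_\beta e_\alpha^{-1}$ sends $\mu$ to $\mu+\beta+\alpha$ and fixes $\alpha$ and $\beta$. This and the symmetric calculation give the Steinberg relations
\[
t_\alpha=[e_\alpha,t_\beta],\qquad t_\beta=[e_\beta,t_\alpha],
\]
where $[g,h]=ghg^{-1}h^{-1}$. From
\[
[g,h]-1=\bigl((g-1)(h-1)-(h-1)(g-1)\bigr)g^{-1}h^{-1}
\]
we see that if $t_\alpha-1$ and $t_\beta-1$ lie in $J^k$, then they lie in $J^{k+1}$. Hence they lie in $J^n$, and
\[
f(x+\alpha)=f(x)=f(x+\beta)
\]
for every $x\in\Pi$, the sums being taken in $H_1(T^3)$. So $f$ is constant.
\end{proof}

\subsection{Comparison with Wang's theory}\label{Wang}

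Wang shows that, granting the construction of the exotic $4$-spheres announced by OpenAI, each of them is obtained by one surgery on a topologically unknotted torus in $S^4$ \cite[Theorem 2.18]{Wang}. Such a torus has cyclic group. So by Theorem~\ref{Tori} no invariant of finite degree in our sense distinguishes those spheres from $S^4$. None of our theorems depends on that construction.

Wang's definition asks for the alternating sum to vanish only on \emph{$\pi_1$-null} links, in which every direction is null-homotopic in the complement of the whole link. These links are admissible \cite[Lemma 2.3]{Wang}, but the links of Lemma~\ref{Collar} need not be $\pi_1$-null. For example, take $x=\mu$, $s_1=t_\beta$ and $s_2=e_\alpha$. The second torus bounds a solid torus $\alpha\times D^2$, and the direction $\beta$ of the first torus meets it once. The direction $\alpha$ of the second torus does not link the first.

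One-sided linking of this kind cannot occur for classical links, where linking numbers are symmetric. This is why the two natural ways of extending Ohtsuki's condition to dimension four differ. Our proof depends on such linking, and we do not know whether it can be avoided. Whether there is a nonconstant invariant of finite type for $\pi_1$-null links remains open. By Theorem~\ref{Constant} such an invariant cannot have finite type for corks.

\end{document}
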